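# Mean field theory of assortative oscillator networks at finite degree and for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restrepo and Ott reduced the Kuramoto model on an assortative network to one differential equation per degree, and conjectured that the underlying mean field approximation is good when degrees are large. We prove this for directed networks, at finite degree and for all time. In the large network limit, the true order parameters satisfy the reduced equations up to an explicit error inversely proportional to the degree. The bound does not grow with time and needs no noise, weak coupling or stability assumption. Every exponentially attracting state of the reduced equations, whether steady, oscillating or chaotic, therefore persists at large finite degree. We also obtain the leading error term in closed form, again uniformly in time. As an application we find the finite degree shift of the synchronization threshold. For equal in-degrees $d$ and a Lorentzian frequency distribution of width $\Delta$, it moves the threshold from $2\Delta/d$ to $2\Delta/(d-1)+o(d^{-2})$.

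## Introduction

Neuronal circuits and many other systems consist of oscillating units, each driven by a small part of the whole. Their collective behavior is often studied by replacing the input to a node with an average over similar nodes. We ask how accurate this replacement is, and for how long, in the network Kuramoto model
$$
\frac{d\theta_i}{dt}=\omega_i+K\sum_{j=1}^N A_{ij}\sin(\theta_j-\theta_i),\qquad K>0. \tag{1}
$$

Restrepo and Ott [1] combined a degree-based mean field approximation with the Ott-Antonsen ansatz [2]. They obtained a finite system of differential equations that allows directed links, assortativity and degree-frequency correlation. This approach predicts macroscopic oscillations [1] and chaos [3]. The approximation was conjectured in Ref. [1] and tested there by simulation.

Later work gives partial justification. Mean field limits have been proved on bounded time intervals for diverging degrees [4]. The long-time results we know of use noise together with stability assumptions [5], or concern globally coupled populations that synchronize completely [6]. At bounded degree the limit $N\to\infty$ is a process on a tree [7], whose path distribution on directed networks obeys an exact equation that has been solved numerically [8]. Related single-oscillator theories exist for dense random couplings [9]. Restrepo, Ott and Hunt argued heuristically that small degrees raise the critical coupling [10]. None of these results shows that a noiseless network of finite degree keeps following the reduced equations as $t\to\infty$, which a statement about attractors requires.

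In this paper we prove that it does when the network is directed. Our main result is the error bound (11). We then go beyond mean field theory by finding its first correction, Eqs. (15)–(17), and we use the correction to locate the onset of synchronization. The continuation to complex frequency on which we build is due to Ott and Antonsen [2]. Its damping effect also underlies proofs of attraction to their manifold [11], and formal corrections to their theory for weak white noise are given in Ref. [12]. The new step is to continue in frequency separately for each realization of a node's input, and to control the input fluctuations by a contraction estimate.

## Finite degree formulation

There are finitely many degrees $k=(k^{in},k^{out})$, and $P(k)$ nodes have degree $k$. We write $d_k=k^{in}\ge1$ and $d=\max_kd_k\ge 2$. In terms of the assortativity function $a$ of Ref. [1], let
$$
M_{kk'}=P(k')\,a(k'\to k),\qquad \sum_{k'}M_{kk'}=d_k .
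$$
Each node of degree $k$ chooses $d_k$ sources independently. Each choice has degree $k'$ with probability $M_{kk'}/d_k$ and is uniform among the nodes of that degree. The entry $A_{ij}$ counts how often $i$ chose $j$. Thus $A_{ij}$ has mean $a(k_j\to k_i)$, as in Ref. [1], but here the in-degrees are imposed exactly.

Frequencies and initial phases are mutually independent and independent of the links, with distributions that depend only on $k$. The frequency density $g(\omega|k)$ is Lorentzian with center $\omega_0(k)$ and width $\Delta_k$. We choose the time unit so that $\min_k\Delta_k=1$, and set
$$
\zeta_k=\omega_0(k)+i\Delta_k,\qquad \Lambda=Kd,\qquad \|m\|=\max_k|m_k| .
$$
Large degree means large $d$ at bounded total coupling $\Lambda$, so that $K=O(1/d)$. In this notation the reduced system of Ref. [1] is $\dot m=F(m)$, where
$$
F_k(m)=i\zeta_km_k+\tfrac12\left(h_k-h_k^*m_k^2\right),\qquad h_k=K\sum_{k'}M_{kk'}m_{k'} . \tag{2}
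$$

For a single node, let $z=e^{i\theta_i}$ and $H=K\sum_jA_{ij}e^{i\theta_j}$. Equation (1) becomes
$$
\dot z=i\omega z+\tfrac12\left(H-H^*z^2\right),\qquad |H|\le\Lambda . \tag{3}
$$

We let $N\to\infty$ with $M$ fixed and each $P(k)$ proportional to $N$. The sources of a node, their sources, and so on then form an infinite tree, on which (1) has a unique solution. Let $m_k(t)=\mathbb E\,z(t)$ at a root of degree $k$, and let $Z_k(t)$ be the average of $e^{i\theta_i}$ over nodes of degree $k$ in the finite network. For every $n\ge0$ (see Section 1 of the Supplementary Material),
$$
\left(\mathbb E|Z_k(t)-m_k(t)|^2\right)^{1/2}\le \frac{2(2\Lambda t)^{n+1}}{(n+1)!}+\frac{9d^{\,n}}{\sqrt{P_{\min}}}, \tag{4}
$$
where $P_{\min}=\min_kP(k)$. Hence $m_k(t)$ is the true order parameter of the large network, with no approximation in the degree.

Because the links are directed, the root does not influence its sources, and the subtrees of different sources are disjoint. The field $H$ at the root is therefore $K$ times a sum of $d_k$ independent, identically distributed paths on the unit circle. It is independent of the root's own frequency and initial phase. At every time,
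$$
H=h_k+\eta,\qquad \mathbb E\,\eta=0,\qquad \mathbb E|\eta|^2\le K^2d_k , \tag{5}
$$
with $h_k$ computed from the true $m$ as in (2).

## Model Reduction

We first average over the root's frequency at fixed input. If $\operatorname{Im}\omega=\delta\ge0$, Eq. (3) gives
$$
\frac{d}{dt}\left(1-|z|^2\right)=2\delta|z|^2-\operatorname{Re}(H^*z)\left(1-|z|^2\right).
$$
The closed unit disk is thus invariant. Consequently $z(t)$ is a bounded analytic function of $\omega$ in the upper half plane, continuous up to the real axis. Its Lorentzian average is its value at $\zeta_k$, so
$$
m_k=\mathbb E\,b,\qquad \dot b=i\zeta_kb+\tfrac12\left(H-H^*b^2\right). \tag{6}
$$
Likewise $\mathbb E[z(t)z(s)]=\mathbb E[b(t)b(s)]$.

In general $b(0)=z(0)$. We speak of *Poisson data* when each initial phase density is a Poisson kernel, which is the form assumed in Ref. [2] and includes uniform and identical phases. Since $z(t)$ is also analytic in $z(0)$, for such data we average over $z(0)$ too and take $b(0)=m_k(0)$. The quantity $v_k=(\mathbb E|b(0)-m_k(0)|^2)^{1/2}$ is at most one, and it vanishes for Poisson data.

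Averaging (6) and writing $w=b-m_k$, we obtain the exact equation
$$
\dot m_k=F_k(m)+e_k,\qquad e_k=-\tfrac12h_k^*\,\mathbb E\,w^2-\tfrac12\,\mathbb E\left[\eta^*(b+m_k)w\right]. \tag{7}
$$
We must show that $w$ never becomes large.

Let $b$ be any solution of (3) in the closed disk with $\operatorname{Im}\omega=\delta>0$. Put $p=\operatorname{Re}(H^*b)$ and $W=1-|b|^2+\delta/\Lambda$. Since $|p|\le\Lambda|b|$,
$$
\dot W+\left(p+\frac\delta2\right)W=2\delta|b|^2+\frac{\delta p}{\Lambda}+\frac\delta2W\ge\frac\delta2\left(3|b|^2-2|b|+1\right)>0 .
$$
Integrating, and using $\delta/\Lambda\le W\le1+\delta/\Lambda$, we find
$$
\exp\left(-\int_s^t\left[\delta+\operatorname{Re}(H^*b)\right]dt'\right)\le\left(1+\frac\Lambda\delta\right)e^{-\delta(t-s)/2}. \tag{8}
$$

Now let $\beta$ be a solution in the disk with the same $\omega$ and another field $h=H-\eta$, where $|h|\le\Lambda$. The difference $u=b-\beta$ satisfies exactly
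$$
\dot u=\left[i\omega-\tfrac12(H^*b+h^*\beta)\right]u+\tfrac12\left(\eta-\eta^*b\beta\right). \tag{9}
$$
The modulus of the propagator of (9) is the geometric mean of the left sides of (8) for $b$ and for $\beta$. Therefore
$$
|u(t)|\le\left(1+\frac\Lambda\delta\right)\left[e^{-\delta t/2}|u(0)|+\int_0^te^{-\delta(t-s)/2}|\eta(s)|\,ds\right]. \tag{10}
$$

We apply (10) with $\omega=\zeta_k$, $h=h_k$ and $\beta(0)=m_k(0)$, so that $\beta$ is not random. By (5) and Minkowski's inequality,
$$
(\mathbb E|w|^2)^{1/2}\le(\mathbb E|u|^2)^{1/2}\le\sigma\equiv(1+\Lambda)\left(2K\sqrt{d_k}+v_ke^{-t/2}\right).
$$
Equation (7) then gives $|e_k|\le\Lambda\sigma^2/2+K\sqrt{d_k}\,\sigma\le(1+\Lambda)\sigma^2/2$. This is our main result. *For every assortativity function, coupling strength and initial phase distribution, and for all $t\ge0$,*
$$
\boxed{\;\left|\dot m_k-F_k(m)\right|\le\tfrac12(1+\Lambda)^3\left(2K\sqrt{d_k}+v_ke^{-t/2}\right)^2.\;} \tag{11}
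$$
*For Poisson data the right side is at most $2\Lambda^2(1+\Lambda)^3/d$.* The bound is independent of the number of distinct degrees and of the center frequencies.

We next turn to attractors. Let $\varphi_t$ be the flow of the reduced system. Apart from its damped linear part, $F$ has Lipschitz constant $2\Lambda$ on $\|m\|\le1$. Gronwall's inequality gives
$$
\|m(t+T)-\varphi_T(m(t))\|\le Te^{2\Lambda T}\sup_{s\ge t}\|e(s)\| . \tag{12}
$$
For any initial distribution, the supremum is $O(1/d)$ once $t\ge\ln d$. Every later stretch of the true motion, of fixed duration, thus lies within $O(1/d)$ of an orbit of the reduced system.

Suppose that a compact set $\mathcal S$ attracts exponentially. By this we mean that, for some $C_0\ge1$ and $\nu,\rho>0$,
$$
\operatorname{dist}(\varphi_t(q),\mathcal S)\le C_0e^{-\nu t}\operatorname{dist}(q,\mathcal S)\quad\text{whenever}\quad \operatorname{dist}(q,\mathcal S)\le\rho .
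$$
Choose $T$ with $C_0e^{-\nu T}=1/2$, and let $\chi=2Te^{2\Lambda T}\Lambda^2(1+\Lambda)^3/d$. Take Poisson data, and write $\rho_n=\operatorname{dist}(m(nT),\mathcal S)$. If $\rho_n\le\rho$, Eq. (12) gives $\rho_{n+1}\le\rho_n/2+\chi$. When $\rho_0\le\rho$ and $2\chi\le\rho$, induction and one more use of (12) yield
$$
\operatorname{dist}(m(t),\mathcal S)\le C_0\,2^{-\lfloor t/T\rfloor}\rho_0+(2C_0+1)\chi\qquad\text{for all }t\ge0 . \tag{13}
$$
*At large finite degree, the network approaches an $O(1/d)$ neighborhood of $\mathcal S$ and stays there forever.* This covers exponentially stable steady states and limit cycles, taken together with their global phase rotations, as well as exponentially attracting chaotic sets. By (12), the network also reproduces the motion on $\mathcal S$. In particular, oscillations on such a limit cycle never die out.

The mean field replacement itself does not require Lorentzian frequencies. Let $g$ be any density, and let $g_\delta$ be its convolution with a centered Lorentzian of width $\delta$. Let $m_k^0$ be the mean of $z$ for an oscillator driven by $h_k$ instead of $H$. Replacing $g$ by $g_\delta$ at the root changes either mean by at most $\|g-g_\delta\|_{L^1}$, and amounts to adding $i\delta$ to $\omega$. Hence (10) gives
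$$
\sup_{t\ge0}|m_k-m_k^0|\le2\|g-g_\delta\|_{L^1}+\frac2\delta\left(1+\frac\Lambda\delta\right)\frac{\Lambda}{\sqrt d}. \tag{14}
$$
With $\delta=d^{-1/8}$, this tends to zero as $d\to\infty$.

We now return to Lorentzian frequencies and identify the error in (11). Take Poisson data and $K<1$. In Section 2 of the Supplementary Material we prove that, uniformly in time,
$$
\dot m_k=F_k(m)+D_k[m]+O(K^{1+\alpha}),\qquad\alpha=\frac1{40(1+\Lambda)} . \tag{15}
$$
Here $D_k[m]=O(K)$ is an explicit memory term that depends only on the history of $m$. Equation (15) is thus a closed theory, valid in any macroscopic state, that includes the whole $1/d$ correction.

Near incoherence the memory term becomes local in time. If $\|m\|\le\mu$ on $[0,t]$, then
$$
\dot m_k=F_k(m)-\Gamma_km_k+O\!\left(K^2+K\mu^2+K\mu e^{-2t}\right), \tag{16}
$$
$$
\Gamma_k=\frac{K^2}{2}\sum_{k'}\frac{P(k')\,a(k'\to k)}{\Delta_k+\Delta_{k'}-i[\omega_0(k)-\omega_0(k')]} . \tag{17}
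$$
The constants in (15) and (16) depend only on an upper bound for $\Lambda$. Finite degree therefore widens each Lorentzian by $\operatorname{Re}\Gamma_k$ and shifts its center by $-\operatorname{Im}\Gamma_k$. At given widths, inputs of similar frequency widen it most.

It follows that the order $1/d$ in (11) is optimal. Take a single degree, fix $\Lambda$ slightly above 2, and start at the stable reduced state of small amplitude $\mu_0=(1-2/\Lambda)^{1/2}$. By (13), $|m|=\mu_0+O(1/d)$ at all times. The term $\Gamma m$ then has size $\Lambda K\mu_0/4$ to leading order, and it dominates the remainder in (16) for large $d$ and $t$.

## Analytical Example

In this Section we use (16) to find the onset of synchronization. We increase all degrees in proportion by setting $M=\lambda\hat M$, where $\hat M$ is fixed and has largest eigenvalue one. With $K=\kappa/\lambda$, the linearization of (2) at $m=0$ is
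$$
L(\kappa)=\operatorname{diag}(i\zeta_k)+\tfrac12\kappa\hat M .
$$

Suppose that mean field theory predicts an ordinary continuous transition at $K_0=\kappa_0/\lambda$. Precisely, suppose that $L(\kappa_0)$ has one simple eigenvalue on the imaginary axis and all others in the open left half plane. Let $l$ and $r$ be its left and right eigenvectors, with $\sum_kl_kr_k=1$, and suppose that
$$
\gamma=\frac{\kappa_0}2\operatorname{Re}\sum_{k,k'}l_k\hat M_{kk'}r_{k'}>0,\qquad c=\frac{\kappa_0}2\operatorname{Re}\sum_{k,k'}l_kr_k^2\hat M_{kk'}r_{k'}^*>0 .
$$

Set $K=K_0(1+x/\lambda)$ with $x$ fixed. Take Poisson data with $m(0)=\lambda^{-1/2}y_0r$, where $y_0>0$. In Section 3 of the Supplementary Material we prove that
$$
\lim_{\lambda\to\infty}\ \sup_{t\ge0}\Big|\lambda^{1/2}|m_k(t)|-|r_k|\,y(t/\lambda)\Big|=0, \tag{18}
$$
where $y(0)=y_0$ and
$$
y'=\gamma(x-x_c)\,y-c\,y^3,\qquad x_c=\frac{\kappa_0^2}{2\gamma}\operatorname{Re}\sum_{k,k'}\frac{l_kr_k\hat M_{kk'}}{\Delta_k+\Delta_{k'}-i[\omega_0(k)-\omega_0(k')]} . \tag{19}
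$$
On this scale, perturbations of incoherence decay for $x<x_c$, while for $x>x_c$ they settle at $y^2=\gamma(x-x_c)/c$. The threshold is therefore $K_c=K_0[1+x_c/\lambda+o(1/\lambda)]$. The uncorrected theory gives $x_c=0$.

The result is simplest when all nodes have the same Lorentzian, of width $\Delta$, and $M$ is irreducible. Our assumptions then follow from the Perron-Frobenius theorem, with $\kappa_0=2\Delta$, $\gamma=\Delta$, and $l,r$ the positive eigenvectors of $M$. We obtain
$$
K_c=\frac{2\Delta}\lambda\left[1+\frac{x_c}{\lambda}+o\!\left(\frac1\lambda\right)\right],\qquad x_c=\frac1\lambda\sum_kl_kr_k\,k^{in}. \tag{20}
$$
The leading factor is the eigenvalue formula of Refs. [1,10]. Assortativity enters the correction through $\lambda$ and the weights $l_kr_k$. Without assortativity, $r_k\propto k^{in}$ and $l_k\propto P(k)k^{out}$, which gives
$$
x_c=\frac{\langle k\rangle\,\langle(k^{in})^2k^{out}\rangle}{\langle k^{in}k^{out}\rangle^2},
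$$
where brackets denote averages over nodes and $\langle k\rangle$ is the mean degree.

For a common Lorentzian, no choice of assortativity removes the shift. The numbers $\pi_{kk'}=l_k\hat M_{kk'}r_{k'}$ form a probability distribution whose two marginals coincide. Jensen's inequality gives
$$
x_c=\sum_{k,k'}\pi_{kk'}\frac{r_k}{r_{k'}}\ge\exp\sum_{k,k'}\pi_{kk'}\left(\ln r_k-\ln r_{k'}\right)=1 . \tag{21}
$$
Equality holds exactly when $r$ is constant, that is, when all in-degrees equal $d$. In that case $\lambda=d$ and $K_c=2\Delta/(d-1)+o(d^{-2})$.

## Conclusion

On large directed assortative networks, the reduced equations of Ref. [1] hold for all time with an error of order $1/d$, and this order is optimal. Their exponentially attracting states persist at finite degree. The leading error can be computed from the order parameters alone, and it shifts the synchronization threshold by an explicit amount.

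These results have three limitations. First, the limit $N\to\infty$ precedes $t\to\infty$. At finite $N$, Eq. (4) covers times of order $\ln N/\ln d$. Second, the threshold is defined by (18), and we have not shown that $m$ tends exactly to zero below it at fixed degree. Third, the proof needs a node's input to be independent of its own frequency. This fails for undirected networks, including the numerical example of Ref. [1], so that case remains open.

The derivation of (11) and (15) treats $k$ only as a label that fixes the in-degree and the statistics of a node. It therefore also applies to directed networks with communities or with frequency assortativity [3] among finitely many node types.

# Supplementary Material

## 1. The large network limit

We use a locality argument of the kind found in Ref. [7]. Unfold the inputs of a node into a tree, in which the children of each vertex are its sources, counted with multiplicity. Label each vertex with its degree, frequency and initial phase. The network phases, copied onto this tree, solve (1) there.

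Consider solutions on two labeled trees that have in-degrees at most $d$ and agree down to depth $n$. We claim that their root phases differ by at most
$$
E_n(t)=\frac{(2\Lambda t)^{n+1}}{(n+1)!}.
$$
For $n=0$ this holds because each coupling term is bounded by $\Lambda$. If the trees agree to depth $n+1$, the bound $E_n$ applies to the roots and to each pair of corresponding children. The root velocities then differ by at most $2\Lambda E_n$, and integration gives $E_{n+1}$.

Solutions on successively deeper truncations of an infinite tree thus converge, uniformly on bounded time intervals. The limit solves (1), and the same estimate shows that it is unique. The path at a vertex depends only on that vertex's subtree, as used in (5).

Let $f_i$ be the value of $z(t)$ computed from the tree of node $i$ truncated at depth $n$. Let $\bar f$ be the mean of the same quantity on the limiting random tree with a root of degree $k$. Reveal the truncated trees of two distinct nodes $i,j$ of degree $k$, one choice at a time. They contain at most $4d^n$ vertices in total. Until a node is repeated, they can be coupled exactly to two independent limiting trees. The probability of a repetition is at most $8d^{2n}/P_{\min}$.

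Since $|f_i-\bar f|\le2$, it follows that
$$
\left|\mathbb E\left[(f_i-\bar f)(f_j-\bar f)^*\right]\right|\le64\,d^{2n}/P_{\min}.
$$
Including the terms $i=j$, the average of $f_i$ over degree $k$ has mean square distance at most $68d^{2n}/P_{\min}$ from $\bar f$. Adding the two truncation errors gives (4).

For $n=\lfloor\ln P_{\min}/(4\ln d)\rfloor$ and $t\le\ln P_{\min}/(48\Lambda\ln d)$, the right side of (4) is at most $2^{-n}+9P_{\min}^{-1/4}$.

## 2. The first correction to the reduced equations

We take Poisson data and omit the index $k$ where possible. For random quantities, $O(\cdot)$ refers to each fixed $L^p$ norm with $p<\infty$, uniformly in time.

The fluctuation $\eta$ is a sum of $d_k$ independent centered terms bounded by $2K$. Hoeffding's inequality gives $\eta=O(K^{1/2})$. By independence, a product of three values of $\eta$ or $\eta^*$, at any times, has mean $O(d_kK^3)=O(K^2)$.

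Let $\beta$ solve (6) with $H$ replaced by $h$ and $\beta(0)=m_k(0)$. By (10), $u=b-\beta=O(K^{1/2})$. We rewrite (9) as
$$
\dot u=(i\zeta-h^*\beta)u+\tfrac12(\eta-\beta^2\eta^*)-\beta\eta^*u-\tfrac12H^*u^2 .
$$
By (8), the propagator $G(t,s)=\exp\int_s^t(i\zeta-h^*\beta)\,dt'$ satisfies $|G|\le(1+\Lambda)e^{-(t-s)/2}$. Hence
$$
u=u_1+O(K),\qquad u_1(t)=\frac12\int_0^tG(t,s)\left[\eta-\beta^2\eta^*\right](s)\,ds . \tag{S1}
$$
Since $\mathbb Eu_1=0$, we have $\beta=m_k+O(K)$ and $w=u_1+O(K)$. The bound on third moments now gives
$$
\mathbb E[\eta^*w^2]=\mathbb E[\eta^*u_1^2]+O(K^2)=O(K^2).
$$
Substituting $b+m_k=2m_k+w$ in (7), we find
$$
e_k=-m_kX-\tfrac12h^*Y+O\!\left(K^2+K^{3/2}\|m(t)\|\right), \tag{S2}
$$
where $X=\mathbb E[\eta^*u_1]$ and $Y=\mathbb E\,u_1^2$. Explicitly,
$$
X=\frac12\int_0^tG(t,s)\left[U(s,t)-\beta^2(s)V^*(s,t)\right]ds, \tag{S3}
$$
$$
Y=\frac14\int_0^t\!\!\int_0^tG(t,s)G(t,s')\left[V(s,s')-2\beta^2(s')U(s,s')+\beta^2(s)\beta^2(s')V^*(s,s')\right]ds\,ds'. \tag{S4}
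$$
The input covariances $U(s,s')=\mathbb E[\eta(s)\eta^*(s')]$ and $V(s,s')=\mathbb E[\eta(s)\eta(s')]$ are
$$
\begin{aligned}
U(s,s')&=K^2\sum_{k'}M_{kk'}C_{k'}(s,s')-h(s)h^*(s')/d_k,\\
V(s,s')&=K^2\sum_{k'}M_{kk'}\tilde C_{k'}(s,s')-h(s)h(s')/d_k,
\end{aligned}\tag{S5}
$$
where $C_k(s,s')=\mathbb E[z(s)z^*(s')]$ and $\tilde C_k(s,s')=\mathbb E[z(s)z(s')]$ for a node of degree $k$.

**Closure.** We must express these correlations in terms of $m$. The identity following (6) gives
$$
\tilde C_k(s,s')=m_k(s)m_k(s')+O(K). \tag{S6}
$$
Let $z^0$ solve (3) with the nonrandom field $h_k$, and with the same real frequency and initial phase as $z$. Its correlation $C^0_k(s,s')=\mathbb E[z^0(s)z^{0}(s')^*]$ is determined by the history of $m$. We claim that
$$
C_k(t,s)=C_k^0(t,s)+O\!\left(K^\alpha e^{|t-s|/4}\right). \tag{S7}
$$
This needs a separate argument, because $z(t)z^*(s)$ has no bounded analytic continuation in general.

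By conjugate symmetry, take $\tau=t-s\ge0$, and put $Q=1+\Lambda$. Let $\Phi_\omega$ be the solution map of (3) from time $s$ to time $t$, with field $h_k$ and real $\omega$. Gronwall's inequality for the phase gives, on the unit circle,
$$
|\Phi_\omega'|\le e^{Q\tau},\qquad|\partial_\omega\Phi_\omega|\le e^{Q\tau},\qquad z(t)=\Phi_\omega(z(s))+O(K^{1/2}e^{Q\tau}).
$$
Define
$$
\psi_\omega(z)=\Phi_\omega(0)\,z^*+\frac{\Phi_\omega(z)-\Phi_\omega(0)}{z}.
$$
This function is harmonic in the disk and equals $\Phi_\omega(z)z^*$ on the circle. The maximum principle, applied to the derivative of the second term, shows that its Lipschitz constant is at most $4e^{Q\tau}$. Moreover,
$$
C_k(t,s)-C_k^0(t,s)=\mathbb E\left[\psi_\omega(z(s))-\psi_\omega(z^0(s))\right]+O(K^{1/2}e^{Q\tau}).
$$

For $0<\delta<1$, write $\omega=\omega'+\xi$, where $\omega'$ and $\xi$ are independent Lorentzian variables of widths $\Delta_k-\delta$ and $\delta$, and $\xi$ is centered. Replacing $\psi_\omega$ by $\psi_{\omega'}$ changes the expectation by at most
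$$
2\,\mathbb E\min\left(2,|\xi|e^{Q\tau}\right)\le2e^{Q\tau}\,\mathbb E(2|\xi|)^{1/2}=O(\delta^{1/2}e^{Q\tau}).
$$
After this replacement, the expression is bounded and harmonic in $\xi$ in the upper half plane. Averaging over $\xi$ therefore evaluates both $z(s)$ and $z^0(s)$ at frequency $\omega'+i\delta$. There they differ by $O(K^{1/2}\delta^{-2})$, by (10).

Choosing $\delta=K^{1/5}$ gives $C_k-C_k^0=O(K^{1/10}e^{Q\tau})$. The difference is also at most 2. The geometric mean of these bounds, with weight $1/(4Q)$ on the first, is (S7).

We now define
$$
D_k[m]=-m_kX^0-\tfrac12h_k^*Y^0, \tag{S8}
$$
where $X^0$ and $Y^0$ are given by (S3)–(S5) with $C_{k'}$ replaced by $C^0_{k'}$ and $\tilde C_{k'}(s,s')$ by $m_{k'}(s)m_{k'}(s')$. The errors (S6) and (S7) enter with total weight $K^2d_k\le\Lambda K$, and the decay of $G$ outweighs the growth in (S7). Thus $X-X^0$ and $Y-Y^0$ are $O(K^{1+\alpha})$ uniformly in time. With (S2), this proves (15).

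**Near incoherence.** Suppose $\|m\|\le\mu\le1$ on $[0,t]$. Then $h=O(\mu)$ and $\beta=O(\mu+K)$. Equations (S5) and (S6) give $U=O(K)$ and $V=O(K\mu^2+K^2)$, so $Y=O(K\mu^2+K^2)$.

With $\tau=t-s\ge0$, the phase increment $\theta(t)-\theta(s)$ differs from $\omega\tau$ by at most $\int_s^t|H|$. Therefore
$$
C_k(t,s)=e^{i\zeta_k\tau}+O\!\left(\tau(\mu+K^{1/2})\right).
$$
Variation of constants gives $G(t,s)=e^{i\zeta_k\tau}+O(\mu e^{-\tau/2})$. Substituting in (S3),
$$
X=\frac{K^2}2\sum_{k'}M_{kk'}\int_0^te^{i(\zeta_k-\zeta_{k'}^*)\tau}d\tau+O\!\left(K\mu+K^{3/2}\right)=\Gamma_k+O\!\left(K\mu+K^{3/2}+Ke^{-2t}\right).
$$
Inserting $X$ and $Y$ in (S2), and using $K^{3/2}\mu\le K^2+K\mu^2$, yields (16).

## 3. Amplitude equation near $K_c$

Let $\varepsilon=1/\lambda$ and $L=L(\kappa_0)$. Write $f(y)=\gamma(x-x_c)y-cy^3$ and $y_\infty=[\gamma\max(x-x_c,0)/c]^{1/2}$. The function $f$ is positive on $(0,y_\infty)$ and negative beyond, so $y$ moves monotonically from $y_0$ to $y_\infty$.

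We work on the maximal time interval on which
$$
\|m\|\le\left[\max(y_0,y_\infty)+1\right]\|r\|\,\varepsilon^{1/2}. \tag{S9}
$$
By (17), $\Gamma_k=\varepsilon\hat\Gamma_k+O(\varepsilon^2)$, where $\hat\Gamma_k$ is independent of $\varepsilon$ and $\operatorname{Re}\sum_kl_k\hat\Gamma_kr_k=\gamma x_c$. On this interval, (16) reads
$$
\dot m_k=(Lm)_k+\varepsilon\left[\frac{x\kappa_0}2(\hat Mm)_k-\hat\Gamma_km_k\right]-\frac{\kappa_0}2m_k^2(\hat Mm^*)_k+O\!\left(\varepsilon^2+\varepsilon^{3/2}e^{-2t}\right). \tag{S10}
$$

Decompose $m=qr+m^\perp$, with $q=\sum_kl_km_k$. Initially $m^\perp=0$. The semigroup $e^{tL}$ decays exponentially on this complementary subspace, and every term of (S10) other than $Lm$ is $O(\varepsilon^{3/2})$. Hence $m^\perp=O(\varepsilon^{3/2})$.

We multiply (S10) by $l_k$ and sum over $k$. The imaginary eigenvalue of $L$ does not affect $|q|$. In the slow time $T=\varepsilon t$, the function $y_\varepsilon=\varepsilon^{-1/2}|q|$ therefore satisfies, almost everywhere,
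$$
\frac{dy_\varepsilon}{dT}=f(y_\varepsilon)+O\!\left(\varepsilon^{1/2}+e^{-2T/\varepsilon}\right),\qquad y_\varepsilon(0)=y_0 . \tag{S11}
$$

Fix a small $\delta>0$, with $\delta<y_\infty$ if $y_\infty>0$. Choose $T_0\ge1$ so that $|y(T)-y_\infty|<\delta/2$ for $T\ge T_0$. Gronwall's inequality gives $y_\varepsilon-y=O(\varepsilon^{1/2})$ for $T\le T_0$.

For $T\ge T_0$ and small $\varepsilon$, the right side of (S11) is negative near $y_\infty+\delta$. If $y_\infty>0$, it is also positive near $y_\infty-\delta$. Since $y_\varepsilon\ge0$, in both cases $y_\varepsilon$ stays within $\delta$ of $y_\infty$.

Thus $|y_\varepsilon-y|\le2\delta$ throughout the maximal interval when $\varepsilon$ is small. Equality in (S9) is then never reached, so the interval is $[0,\infty)$. Since $\delta$ is arbitrary, Eq. (18) follows.

## References

[1] J. G. Restrepo and E. Ott, EPL **107**, 60006 (2014), arXiv:1407.5725.

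[2] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); Chaos **19**, 023117 (2009).

[3] P. S. Skardal, J. G. Restrepo and E. Ott, arXiv:1503.04464.

[4] H. Chiba and G. S. Medvedev, arXiv:1612.06493; G. S. Medvedev, arXiv:1802.03787.

[5] F. Coppini, arXiv:1908.01520; P. Le Bris and C. Poquet, arXiv:2211.11519; D. Lacker, L. C. Yeung and F. Zhou, arXiv:2409.08882.

[6] C. Kuehn and G. Landi, arXiv:2608.24453; S. Chen, Z. Lin and E. Parmaksiz, arXiv:2611.15015.

[7] R. I. Oliveira, G. H. Reis and L. M. Stolerman, arXiv:1812.11924.

[8] F. L. Metz, arXiv:2406.06346; F. L. Metz and I. Pérez Castillo, arXiv:2606.08689.

[9] A. Prüser, S. Rosmej and A. Engel, Phys. Rev. Lett. **132**, 187201 (2024); A. Prüser and A. Engel, arXiv:2408.12988; K. Reddy, arXiv:2603.09402.

[10] J. G. Restrepo, E. Ott and B. R. Hunt, Phys. Rev. E **71**, 036151 (2005); Chaos **16**, 015107 (2006).

[11] H. Dietert and B. Fernandez, arXiv:1801.01309.

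[12] I. V. Tyulkina, D. S. Goldobin, L. S. Klimenko and A. Pikovsky, Phys. Rev. Lett. **120**, 264101 (2018).
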